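\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact Distance Labels for Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the vertices of every $n$-vertex unit disk graph can be given labels of $O(\sqrt n\log^3 n)$ bits such that the exact hop distance between two vertices is determined by their labels. Clique-based separators yield labels of about this size, but with an additive error of~1. Removing the error with the known VC-dimension bounds raises the size to $\tilde O(n^{3/4})$. We remove it at only a polylogarithmic cost.

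The missing bit is the answer to a set intersection problem inside a clique of the separator. We prove that the sets involved become \emph{ABAB-free} once they are split according to the direction from which a shortest path enters the clique. We then give $\tilde O(\sqrt m)$-bit labels that decide intersections between two ABAB-free families on the same ordered $m$-element set, with no assumption on how the two families interact. We also note that the $\Omega(n^{1/3})$ lower bound for planar graphs carries over to unit disk graphs.
\end{abstract}

\section{Introduction}

A \emph{distance labeling scheme} for a class of graphs assigns a binary string, its \emph{label}, to each vertex of each graph in the class. A fixed \emph{decoder}, given the labels of two vertices of the same graph and nothing else, has to output their distance. All graphs in this paper are unweighted. For the class of all $n$-vertex graphs, the optimal label size is $\Theta(n)$~\cite{GPPR}.

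The classical route to shorter labels goes through separators. Each vertex records its distance to each vertex of a balanced separator, and one recurses on the remaining components. For planar graphs, Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR} obtained $O(\sqrt n\log n)$ bits in this way, and proved a lower bound of $\Omega(n^{1/3})$. The upper bound was lowered to $O(\sqrt n)$~\cite{GU}, and very recently to $\tilde O(n^{1/3})$~\cite{PlanarA,PlanarB}; see also~\cite{RW}.

Unit disk graphs are among the most studied dense relatives of planar graphs. They may contain large cliques, and thus have no small separators. They do have balanced separators made of $O(\sqrt n)$ \emph{cliques}~\cite{BBKMZ}. If each vertex records its distance to each of these cliques, one gets $O(\sqrt n\log n)$-bit labels that determine distances up to an additive error of~1. This is how Aronov, de Berg, and Theocharous~\cite{ABT} build almost exact distance oracles. The error arises because the vertices of a clique closest to $u$ may or may not include one of those closest to $v$. A single clique can have $\Omega(n)$ vertices, so listing the closest ones is too expensive.

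The same unit of error has been a recurring obstacle for this class. Chang, Gao, and Le~\cite{CGL} gave a truly subquadratic diameter algorithm and distance oracle, both with additive error~1. Exact versions needed a different framework, due to Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCGKLZ}; see~\cite{Disk} for an extension to disk graphs. These oracles are centralized data structures, and we are not aware of a published exact labeling scheme for unit disk graphs. What their tools provide is the following. The balls of a unit disk graph have VC-dimension at most~4~\cite{CGL}, and spanning paths of low crossing number~\cite{CW} describe the trace of a ball on $m$ vertices by $\tilde O(m^{3/4})$ intervals. Applied to the cliques of a separator, this leads to labels of $\tilde O(n^{3/4})$ bits. The question remains whether exact distances can be encoded within the separator bound $\tilde O(\sqrt n)$.

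\medskip
\textbf{Our contribution.}
We answer this question positively. Let us first note that labels of polynomial size are unavoidable. The proof adapts the weighted grids of~\cite{GPPR,AGMW}.

\begin{proposition}\label{prop:lower}
Every distance labeling scheme for $n$-vertex unit disk graphs has labels of $\Omega(n^{1/3})$ bits.
\end{proposition}
\begin{proof}
Fix $k\geq 1$ and bits $b_{ij}$ for $i,j\in\{1,\dots,k\}$. Set $T:=10k$ and $p_{ij}:=(8kj,-8ki)$. For all $i,j\in\{1,\dots,k\}$, we place points on two segments, endpoints included.
\begin{itemize}
\item The horizontal segment from $p_{ij}$ to $p_{i,j+1}$ is divided into $T$ gaps of length $0.8$, except that its two leftmost gaps have lengths $0.7$ and $0.9$, in this order, if $b_{ij}=1$.
\item The vertical segment from $p_{i-1,j}$ to $p_{ij}$ is divided into $T+2j$ gaps. The top one has length $0.8$, the bottom one has length $0.7$, and the others have a common length, which lies in $(0.5,0.8)$.
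\end{itemize}
The unit disk graph on these $O(k^3)$ points is a subdivided grid with one \emph{shortcut} for each $b_{ij}=1$, joining the upper and right neighbors of $p_{ij}$.

Let $N:=i+k+1-j\leq 2k$ and $D:=NT+2ij$. We claim that the distance from $p_{0j}$ to $p_{i,k+1}$ is $D-b_{ij}$. This is the length of the route going down column $j$ and then along row $i$. A shortest path follows a sequence of whole segments, and saves one edge per shortcut. So it suffices to show that every other route has length at least $D$.

Suppose that such a route only goes down and right. It uses $t\geq1$ vertical segments to the right of column $j$, and at most $t+1$ shortcuts. Its length is at least $D+2t-(t+1)\geq D$. Any remaining route has $N+s$ segments with $s\geq 2$, and goes at most $s/2$ columns to the left of column $j$. At least $i$ of its segments are vertical, so its length is at least
\[(N+s)T+2i(j-s/2)-(N+s)\;\geq\; D+s(9k-1)-2k\;\geq\; D.\]
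Hence the labels of $2k$ vertices determine $k^2$ arbitrary bits, and some label has at least $k/2-1$ bits. Adding isolated vertices gives the bound for every $n$.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
The class of $n$-vertex unit disk graphs admits an exact distance labeling scheme with labels of $O(\sqrt n\log^3 n)$ bits.
\end{theorem}

The labels are computed deterministically from the point set with polynomially many arithmetic operations, and decoding takes $\tilde O(\sqrt n)$ time.

The main tool is a labeling scheme for set intersection. Following Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP}, a family of subsets of a totally ordered set is \emph{ABAB-free} if there are no members $F,F'$ and elements $x_1<x_2<x_3<x_4$ with $x_1,x_3\in F\setminus F'$ and $x_2,x_4\in F'\setminus F$.

\begin{theorem}\label{thm:intersection}
Let $\mathcal F$ and $\mathcal G$ be two ABAB-free families, of at most $n$ sets each, on the same ordered set of $m\leq n$ elements. The members of $\mathcal F\cup\mathcal G$ can be given labels of $O(\sqrt m\log^3 n)$ bits from which a fixed decoder tells whether two members intersect.
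\end{theorem}

A member of $\mathcal F$ may alternate arbitrarily often with a member of $\mathcal G$. We need this generality, as the two families will come from paths that reach a clique from opposite sides. For the same reason, we do not look for one spanning path of low crossing number serving both families. We keep the common order, add a second coordinate that depends on the family, and write each set as a \emph{staircase} with $O(\sqrt m)$ steps. The recent planar schemes~\cite{PlanarA,PlanarB} are close in spirit, in that they save a square root on each path of a separator, while we save one on each clique. We do not use their results.

Proposition~\ref{prop:lower} and Theorem~\ref{thm:main} do not match. We leave open whether unit disk graphs, like planar graphs, have exact labels of $\tilde O(n^{1/3})$ bits, and whether Theorem~\ref{thm:main} extends to disks of arbitrary radii.

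\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stairs} introduces staircases and proves Theorem~\ref{thm:intersection}. Section~\ref{sec:cell} applies it to the paths through one clique. Section~\ref{sec:sep} builds a suitable separator and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$. Logarithms are in base~2, we assume $n\geq2$, and $\tilde O$ hides factors polylogarithmic in $n$.

The \emph{unit disk graph} of a finite set $P\subset\mathbb R^2$ has vertex set $P$, and two distinct points $p,q$ are adjacent when $\|p-q\|\leq1$. Its induced subgraphs are the unit disk graphs of the subsets of $P$. We denote by $d_G(u,v)$ the minimum number of edges of a path from $u$ to $v$ in $G$, with $d_G(u,v)=\infty$ if there is no such path. We drop the subscript when $G$ is clear.

Let $U$ be the set of the six unit vectors whose angle with the horizontal is a multiple of $60^\circ$. They form three \emph{axes} $\{e,-e\}$. After rotating $P$, we may assume that no line through two points of $P$ is parallel to a vector of $U$.

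We partition the plane into half-open unit squares $[a,a+1)\times[b,b+1)$ with $a,b\in\mathbb Z$, called \emph{boxes}. Each box is further partitioned into $10^4$ half-open squares of side $0.01$, called \emph{cells}. We identify a cell with the set of vertices that it contains. These vertices form a clique, and lie within Euclidean distance $0.01$ of the center of the cell.

A \emph{dyadic interval} is a set $\{a2^j+1,\dots,(a+1)2^j\}$ with integers $a,j\geq0$. Two dyadic intervals are nested or disjoint. We use the following standard fact; see~\cite[Section~4]{BDSZ} for a proof and for its use in adjacency labeling.

\begin{observation}\label{obs:dyadic}
Every interval of $[m]$ is a disjoint union of $O(\log(2m))$ dyadic intervals.
\end{observation}

\section{Staircases}\label{sec:stairs}

A \emph{height function} is a map $h$ from $[m]$ to the non-negative integers. A set $F\subseteq[m]$ is a \emph{staircase over $h$ with $s$ steps} if $[m]$ can be partitioned into $s$ intervals, the \emph{steps}, such that each step $I$ has an integer \emph{threshold} $t_I\geq0$ with
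\[F\cap I=\{x\in I~:~h(x)\geq t_I\}.\]
We show that one height function serves half of an ABAB-free family. The proof sweeps the ground set while stably sorting the family. This is the sorting of the positional Burrows--Wheeler transform~\cite{Durbin}, and can be seen as a combinatorial form of the representation of ABAB-free families by pseudo-parabolas~\cite{AKP}.

\begin{lemma}\label{lem:half}
Let $\mathcal F$ be an ABAB-free family of $k\geq1$ subsets of $[m]$, and let $h(x)$ be the number of members of $\mathcal F$ containing $x$. At least $k/2$ members of $\mathcal F$ are staircases over $h$ with at most $12\sqrt m$ steps and thresholds at most $k+1$.
\end{lemma}
\begin{proof}
Let $L_0$ list the members of $\mathcal F$ in any order. For $x\in[m]$, obtain $L_x$ from $L_{x-1}$ by moving the sets containing $x$ to the front, while keeping the relative order among them and among the other sets. Let $\rho_F(x)\in[k]$ be the position of $F$ in $L_x$. By construction,
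\begin{equation}\label{eq:member}
x\in F\iff \rho_F(x)\leq h(x).
\end{equation}

\begin{claim}\label{clm:variation}
Every $F\in\mathcal F$ satisfies $\sum_{x\in[m]}|\rho_F(x)-\rho_F(x-1)|\leq3k$.
\end{claim}
\begin{proof}[Proof of Claim]
Say that $F$ \emph{overtakes} $F'$ at $x$ if $F$ is after $F'$ in $L_{x-1}$ and before $F'$ in $L_x$. This forces $x\in F\setminus F'$. Two sets overtake each other in turns, so four changes of their relative order would contradict ABAB-freeness. Hence each pair changes order at most three times. The claim follows, since $|\rho_F(x)-\rho_F(x-1)|$ is at most the number of sets whose order relative to $F$ changes at $x$.
\end{proof}

Set $b:=\lfloor k/\sqrt m\rfloor$. For each $F$, we partition $[m]$ greedily from left to right. An interval $I$ starting at $x$ gets the threshold $t_I:=\rho_F(x)$, and ends just before the first $y>x$ with $|\rho_F(y)-t_I|>b$, or at $m$ if there is no such $y$. Between the starts of two consecutive intervals, $\rho_F$ changes by at least $b+1>k/\sqrt m$. By Claim~\ref{clm:variation}, there are at most $1+3\sqrt m$ intervals.

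Call $x\in I$ \emph{wrong} for $F$ if exactly one of the statements $x\in F$ and $h(x)\geq t_I$ holds. By~\eqref{eq:member}, this means that
\[\rho_F(x)\leq h(x)<t_I\qquad\text{or}\qquad t_I\leq h(x)<\rho_F(x).\]
As $|\rho_F(x)-t_I|\leq b$, both cases give $h(x)-b<\rho_F(x)\leq h(x)+b$. Distinct sets have distinct positions in $L_x$, so each $x$ is wrong for at most $2b$ sets. The total number of pairs $(F,x)$ with $x$ wrong for $F$ is thus at most $2bm\leq2k\sqrt m$. Therefore at least $k/2$ sets have at most $4\sqrt m$ wrong elements.

For such a set $F$, make each wrong element $x$ a step of its own, with threshold $0$ if $x\in F$ and $k+1$ otherwise. The other parts of its interval keep their threshold. Each wrong element creates at most two more intervals. We get a staircase with at most $1+3\sqrt m+8\sqrt m\leq12\sqrt m$ steps.
\end{proof}

The decoder will not know the height functions. To compare staircases over different height functions, we make their steps nested, and let the owner of the smaller step supply the missing information.

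\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
Identify the ground set with $[m]$. Subfamilies of an ABAB-free family are ABAB-free. We can thus apply Lemma~\ref{lem:half} to $\mathcal F$, remove the sets that it handles, and repeat until none is left. We do the same for $\mathcal G$. This yields height functions $h_1,\dots,h_q$ with values at most $n$, where $q\leq2+2\log n$. Each $F\in\mathcal F\cup\mathcal G$ is a staircase over some $h_{i(F)}$ with at most $12\sqrt m$ steps. Using Observation~\ref{obs:dyadic}, split each step into dyadic intervals that inherit its threshold. Now $F$ has $O(\sqrt m\log n)$ steps, all dyadic.

The label of $F$ contains $i(F)$. For each step $I$, from left to right, it also contains the endpoints of $I$, its threshold $t_I$, and the $q$ numbers
\[M_j(F,I):=\max\{h_j(x)~:~x\in F\cap I\},\qquad j\in[q],\]
where $\max\emptyset:=-1$. A step takes $O(\log^2n)$ bits, so the label has $O(\sqrt m\log^3n)$ bits.

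Let $I$ be a step of $F$ and $I'$ be a step of $F'$, with threshold $t_{I'}$, such that $I\subseteq I'$. An element $x\in I$ belongs to $F'$ if and only if $h_{i(F')}(x)\geq t_{I'}$. Hence
\[F\cap F'\cap I\neq\emptyset\iff M_{i(F')}(F,I)\geq t_{I'},\]
and the right-hand side can be read from the two labels. The case $I'\subseteq I$ is symmetric. Every element of $[m]$ lies in one step of $F$ and one step of $F'$, and these two steps are nested. So the decoder decides whether $F\cap F'\neq\emptyset$ by merging the two lists of steps and testing each overlapping pair.
\end{proof}

\section{Shortest Paths Through a Cell}\label{sec:cell}

Throughout this section, we fix a unit disk graph $G$ with at most $n$ vertices and a nonempty cell $C$ with center $o$. We want labels that determine
\[d_G^C(u,v):=\min_{w\in C}\big(d(u,w)+d(w,v)\big).\]
Set $r(u):=\min_{w\in C}d(u,w)$. Let $B(u):=\{w\in C:d(u,w)=r(u)\}$ if $r(u)$ is finite, and $B(u):=\emptyset$ otherwise. Since $C$ is a clique, all its vertices are at distance $r(u)$ or $r(u)+1$ from $u$. This gives the following.

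\begin{observation}\label{obs:onebit}
If $B(u)\cap B(v)\neq\emptyset$, then $d_G^C(u,v)=r(u)+r(v)$. Otherwise, $d_G^C(u,v)=r(u)+r(v)+1$.
\end{observation}

Call $u$ \emph{ordinary} if $1\leq r(u)<\infty$ and $B(u)\neq C$. A point within Euclidean distance $0.99$ of $o$ is within Euclidean distance~1 of every vertex of $C$. Hence the paths from an ordinary vertex stay away from $o$ until their last edge.

\begin{observation}\label{obs:far}
If $u$ is ordinary and $d(u,y)<r(u)$, then $\|y-o\|>0.99$.
\end{observation}

We split $B(u)$ according to the position of the penultimate vertex of a shortest path. (A related splitting, by classes of grid cells, is used in~\cite{CCGKLZ}.) For $e\in U$, let
\[K_e:=\{y\in\mathbb R^2~:~\langle y-o,e\rangle\geq\|y-o\|/2\}\]
be the closed cone with apex $o$, direction $e$, and half-angle $60^\circ$. For an ordinary vertex $u$, let $B_e(u)$ be the set of vertices $w\in C$ that end a path of length $r(u)$ from $u$ whose penultimate vertex lies in $K_e$. For any other vertex $u$, set $B_e(u):=B(u)$. The cones are wide enough that we only have to compare equal or opposite directions.

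\begin{lemma}\label{lem:axes}
The sets $B(u)$ and $B(v)$ intersect if and only if $B_e(u)$ and $B_{e'}(v)$ intersect for some $e\in U$ and $e'\in\{e,-e\}$.
\end{lemma}
\begin{proof}
One implication holds because $B_e(u)\subseteq B(u)$ and $B_{e'}(v)\subseteq B(v)$. Conversely, let $w\in B(u)\cap B(v)$. Every point of the plane lies in $K_e$ for two consecutive vectors $e\in U$. So at least two of the three axes contain a vector $e$ with $w\in B_e(u)$; this is immediate if $u$ is not ordinary. The same holds for $v$, and thus some axis works for both.
\end{proof}

For each axis $\{e,-e\}$, order $C$ by orthogonal projection on a directed line perpendicular to $e$. By our choice of rotation, there are no ties. The next lemma exchanges the tails of two crossing paths, as in the proofs that balls have bounded VC-dimension~\cite{CGL}. Here the exchange also has to keep the penultimate vertex inside the cone.

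\begin{lemma}\label{lem:abab}
For every $e\in U$, the family $\{B_e(u):u\in V(G)\}$ is ABAB-free in the order of the axis $\{e,-e\}$.
\end{lemma}
\begin{proof}
Choose orthonormal coordinates in which $o=(0,0)$, $e=(0,1)$, and $C$ is ordered by abscissa. Suppose, for a contradiction, that $w_1<w_2<w_3<w_4$ satisfy
\[w_1,w_3\in B_e(u)\setminus B_e(u')\qquad\text{and}\qquad w_2,w_4\in B_e(u')\setminus B_e(u).\]
Neither $B_e(u)$ nor $B_e(u')$ is empty, a singleton, or equal to $C$. So $u$ and $u'$ are ordinary. Let $P_1,P_3$ be paths of length $r(u)$ from $u$ to $w_1,w_3$, and let $P_2,P_4$ be paths of length $r(u')$ from $u'$ to $w_2,w_4$, all with their penultimate vertex in $K_e$. We draw their edges as straight segments.

Let $z_i$ be the point of ordinate $-0.02$ vertically below $w_i$, and call the segment $w_iz_i$ a \emph{stem}. Let $\Gamma$ be the union of $P_1$, $P_3$, and the stems of $w_1,w_3$. Define $\Gamma'$ in the same way from $P_2,P_4$.

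\begin{claim}\label{clm:meet}
The sets $\Gamma$ and $\Gamma'$ intersect. Moreover, an edge of some $P_i$ that meets a stem is the last edge of $P_i$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $R:=[-0.01,0.01]\times[-0.03,-0.02]$. The rectangle $R$ and the four stems lie within Euclidean distance $0.04$ of $o$. Consider an edge of $P_i$ other than the last one. By Observation~\ref{obs:far}, its endpoints are more than $0.99$ away from $o$, and each of its points is within $0.5$ of an endpoint. So it misses $R$ and the stems.

The penultimate vertex of $P_i$ is in $K_e$ and is more than $0.99$ away from $o$, so its ordinate exceeds $0.49$. The last edge of $P_i$ thus stays at ordinates at least $-0.01$, and misses $R$ as well.

Therefore $\Gamma$ and $\Gamma'$ are connected finite unions of segments that meet $R$ exactly in $\{z_1,z_3\}$ and $\{z_2,z_4\}$, respectively. They contain polygonal arcs from $z_1$ to $z_3$ and from $z_2$ to $z_4$ whose interiors avoid $R$. The endpoints of these arcs alternate along the boundary of $R$. By the Jordan curve theorem, the arcs intersect.
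\end{proof}

Let $p\in\Gamma\cap\Gamma'$. The stems are pairwise disjoint, as they have distinct abscissas. Up to exchanging the roles of $u$ and $u'$, two cases remain.

\medskip
\textbf{Case 1:} $p$ lies on the stem of some $w\in\{w_1,w_3\}$ and on an edge of $P_2$ or $P_4$. By Claim~\ref{clm:meet}, this is the last edge of its path. Let $y'\in K_e$ be the penultimate vertex of that path. The point $p$ is equal to $w$ or vertically below it, while $y'$ has a larger ordinate than $w$. Hence $\|y'-w\|\leq\|y'-p\|\leq1$. Thus $w\in B_e(u')$, a contradiction.

\medskip
\textbf{Case 2:} $p$ lies on an edge $ab$ of some $P\in\{P_1,P_3\}$ and on an edge $a'b'$ of some $P'\in\{P_2,P_4\}$. Here $a$ precedes $b$, and $a'$ precedes $b'$. Let $\ell$ be the number of edges of $P$ after $b$, and $\ell'$ be the number of edges of $P'$ after $b'$. By symmetry, assume $\ell\geq\ell'$. We build a sequence $W$ of vertices from $u$ to the last vertex $w'$ of $P'$, in which each move has Euclidean length at most~1.

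Suppose that $\ell=\ell'$. The triangle inequality through $p$ gives
\[\|a-b'\|+\|a'-b\|\leq\|a-b\|+\|a'-b'\|\leq2.\]
The two paths still play symmetric roles, so we may assume $\|a-b'\|\leq1$. Let $W$ follow $P$ up to $a$, move to $b'$, and then follow $P'$. It makes $(r(u)-\ell-1)+1+\ell'=r(u)$ moves.

Suppose instead that $\ell>\ell'$. Let $c$ be a point of $\{a,b,a',b'\}$ closest to $p$. It is a standard fact that $c$ is within Euclidean distance~1 of all four points. Indeed,
\[\|c-a\|\leq\|c-p\|+\|p-a\|\leq\|b-p\|+\|p-a\|=\|a-b\|\leq1,\]
and likewise for the other three. Let $W$ follow $P$ up to $a$, move to $c$, move to $b'$, and then follow $P'$. It makes $(r(u)-\ell-1)+2+\ell'\leq r(u)$ moves.

No walk from $u$ to $C$ has fewer than $r(u)$ edges. So in both situations $W$ makes exactly $r(u)$ moves and repeats no vertex. We now locate its penultimate vertex.
\begin{itemize}
\item If $\ell'\geq1$, it is the penultimate vertex of $P'$.
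\item If $\ell=\ell'=0$, it is $a$, the penultimate vertex of $P$.
\item If $\ell>\ell'=0$, it is $c$. The count of moves forces $\ell=1$, and the absence of repetitions forces $c\in\{b,a'\}$. These are the penultimate vertices of $P$ and $P'$.
\end{itemize}
In each case it lies in $K_e$. Thus $w'\in B_e(u)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cell}
The vertices of $G$ can be given labels of $O(\sqrt{|C|}\log^3n)$ bits from which a fixed decoder computes $d_G^C(u,v)$ for all $u,v\in V(G)$.
\end{lemma}
\begin{proof}
Fix an axis $\{e,-e\}$. By Lemma~\ref{lem:abab}, the families $\{B_e(u):u\in V(G)\}$ and $\{B_{-e}(u):u\in V(G)\}$ are ABAB-free in the same order of $C$. Apply Theorem~\ref{thm:intersection} to them, for each of the three axes. The label of $u$ consists of $r(u)$ and the labels of its six sets $B_e(u)$. By Lemma~\ref{lem:axes}, twelve intersection tests decide whether $B(u)$ meets $B(v)$. Observation~\ref{obs:onebit} then gives $d_G^C(u,v)$.
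\end{proof}

\section{Separating with Cells}\label{sec:sep}

By Lemma~\ref{lem:cell}, a cell with $m$ vertices costs about $\sqrt m$. The separator theorem of~\cite{BBKMZ} is stated for costs $O(m^{1/2-\varepsilon})$. For unit disks, the usual argument with concentric squares~\cite{SW,BBKMZ} also covers the cost $\sqrt m$, as we now check.

\begin{lemma}\label{lem:sep}
Every unit disk graph $H$ with $N\geq1$ vertices has a set $\mathcal S$ of nonempty cells such that $\sum_{C\in\mathcal S}\sqrt{|C|}\leq350\sqrt N$, and every connected component of $H-\bigcup\mathcal S$ has at most $36N/37$ vertices.
\end{lemma}
\begin{proof}
An \emph{$a$-block} is an $a\times a$ square array of boxes. Let $a$ be the least positive integer such that some $a$-block $Q$ contains at least $N/37$ vertices.

If $a=1$, let $\mathcal S$ consist of the nonempty cells of $Q$. At most $36N/37$ vertices remain, and the Cauchy--Schwarz inequality gives $\sum_{C\in\mathcal S}\sqrt{|C|}\leq100\sqrt N$.

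Now let $a\geq2$. For $j\in[a]$, the \emph{$j$-th ring} is the outer layer of boxes of the $(a+2j)$-block concentric with $Q$. The rings are disjoint, and each has at most $12a$ boxes. One of them contains at most $N/a$ vertices; let $\mathcal S$ consist of its nonempty cells. By the Cauchy--Schwarz inequality,
\[\sum_{C\in\mathcal S}\sqrt{|C|}\leq\sqrt{12a\cdot10^4\cdot N/a}\leq350\sqrt N.\]
Two adjacent vertices lie in boxes whose indices differ by at most~1 in each coordinate. So no edge joins the inside of the ring to its outside. The outside avoids $Q$, and thus has at most $36N/37$ vertices. The inside lies in a $3a$-block, which is covered by $36$ blocks of side $\lceil a/2\rceil<a$. By the minimality of $a$, it also has at most $36N/37$ vertices.
\end{proof}

It remains to apply Lemmas~\ref{lem:cell} and~\ref{lem:sep} recursively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a unit disk graph with $n$ vertices. We build a rooted tree of induced subgraphs of $G$, called \emph{pieces}. The root is $G$. For each piece $H$, let $\mathcal S(H)$ be given by Lemma~\ref{lem:sep}, and let the children of $H$ be the connected components of $H-\bigcup\mathcal S(H)$. A piece at depth $i$ has at most $(36/37)^in$ vertices, and the pieces at the same depth are disjoint. So there are $O(\log n)$ levels, and the pieces can be given distinct identifiers of $O(\log n)$ bits.

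For each piece $H$ containing $u$, the label of $u$ stores the identifier of $H$. It then stores, for each $C\in\mathcal S(H)$ in a fixed order, the label that Lemma~\ref{lem:cell} gives to $u$ for the graph $H$ and the cell $C$. Making these fields self-delimiting costs a constant factor. The total size is
\[O(\log^2 n)+\sum_{i\geq0}O\Big(\sqrt{(36/37)^in}\,\log^3n\Big)=O(\sqrt n\log^3n).\]

Given the labels of $u$ and $v$, the decoder outputs the minimum of $d_H^C(u,v)$ over all pieces $H$ containing both vertices and all $C\in\mathcal S(H)$, with $\min\emptyset:=\infty$. Each finite value is the length of a walk from $u$ to $v$ in $G$, so the output is at least $d_G(u,v)$.

Conversely, suppose that $d_G(u,v)$ is finite, and let $P$ be a shortest path from $u$ to $v$. Let $H$ be the deepest piece containing all of $P$. Then $P$ meets some $C\in\mathcal S(H)$, since otherwise it would lie in a child of $H$. Hence $d_H^C(u,v)\leq d_G(u,v)$, and the output is exactly $d_G(u,v)$.
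\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMW} A.~Abboud, P.~Gawrychowski, S.~Mozes, and O.~Weimann. Near-optimal compression for the planar graph metric. In \emph{SODA}, 2018.

\bibitem{AKP} E.~Ackerman, B.~Keszegh, and D.~P\'alv\"olgyi. Coloring hypergraphs defined by stabbed pseudo-disks and ABAB-free hypergraphs. \emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem{ABT} B.~Aronov, M.~de Berg, and L.~Theocharous. A clique-based separator for intersection graphs of geodesic disks in $\mathbb R^2$. In \emph{SoCG}, 2024. arXiv:2403.04905.

\bibitem{BBKMZ} M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden. A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs. \emph{SIAM J. Comput.}, 49, 2020.

\bibitem{BDSZ} \'E.~Bonnet, J.~Duron, J.~Sylvester, and V.~Zamaraev. Symmetric-difference (degeneracy) and signed tree models. In \emph{MFCS}, 2024.

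\bibitem{CCGKLZ} T.~M. Chan, H.-C. Chang, J.~Gao, S.~Kisfaludi-Bak, H.~Le, and D.~W. Zheng. Truly subquadratic time algorithms for diameter and related problems in graphs of bounded VC-dimension. arXiv:2510.16346, 2025.

\bibitem{CGL} H.-C. Chang, J.~Gao, and H.~Le. Computing diameter+1 in truly subquadratic time for unit-disk graphs. arXiv:2401.12881. Conference version in \emph{SoCG}, 2024.

\bibitem{CW} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{Durbin} R.~Durbin. Efficient haplotype matching and storage using the positional Burrows--Wheeler transform (PBWT). \emph{Bioinformatics}, 30, 2014.

\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53:85--112, 2004.

\bibitem{GU} P.~Gawrychowski and P.~Uzna\'nski. Better distance labeling for unweighted planar graphs. In \emph{WADS}, 2021.

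\bibitem{RW} N.~Rotbart and O.~Weimann. \~Optimal facial distance labeling in planar graphs. arXiv:2611.11479, 2026.

\bibitem{SW} W.~D. Smith and N.~C. Wormald. Geometric separator theorems and applications. In \emph{FOCS}, 1998.

\bibitem{Disk} Diameter computation and distance oracles for disk graphs via farthest-color Voronoi diagrams. Preprint, arXiv:2612.38600.

\bibitem{PlanarA} Near-optimal distance labeling for unweighted planar graphs. Preprint, arXiv:2612.41099.

\bibitem{PlanarB} Planar distance and routing labels with $\tilde O(n^{1/3})$ bits. Preprint, arXiv:2612.42316.

\end{thebibliography}
\end{document}
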